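\documentclass[a4paper, 10pt, DIV = 13]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{lmodern}
\usepackage{enumitem}
\setlist{nosep,leftmargin=*}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\BR}{\B_r}
\newcommand{\PSL}{\mathbf{PL}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
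\title{\LARGE A short proof of the (non)-hyperuniformity of perturbed lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dereudre, Flimmel, Huesmann and Lebl\'e proved that stationary perturbations with a finite $d$-th moment preserve the hyperuniformity of a lattice in dimensions $d = 1, 2$, that the moment condition is optimal, and that no bound on the size of the perturbations suffices when $d \geq 3$. We give a short proof of their full theorem. It works directly with the number of points in a ball, and rests on one inequality for the mass crossing the sphere and one application of Bochner's theorem. For every $d \geq 2$ it shows that the number variance is $o(r^{2d-2})$, and that this exponent cannot be lowered.
\end{abstract}

\section{Introduction}
\subsection{Setting and main results}
Fix $d \geq 1$ and a full-rank lattice $\La \subset \R^d$, scaled to have covolume $1$. Let $\DD$ be the half-open parallelotope spanned by a basis of $\La$, and let $U$ be uniform in $\DD$. By \emph{perturbations} we mean random vectors $(p_x)_{x \in \La}$ in $\R^d$, independent of $U$, such that $(p_{x+x_\star})_{x \in \La}$ has the same law for every $x_\star \in \La$. Nothing is assumed about the dependence between them. The \emph{perturbed lattice} is the point process
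\begin{equation*}
\PSL := \{x + U + p_x, \ x \in \La\},
\end{equation*}
with points counted with multiplicity. Write $\BR$ for the closed ball of radius $r$ around the origin, $|\BR|$ for its volume, and $N_r$ for the number of points of $\PSL$ in $\BR$. The process is \emph{hyperuniform} \cite{TS} if
\begin{equation*}
\Var[N_r] = o(|\BR|) \quad \text{as } r \to \infty,
\end{equation*}
and \emph{hyperuniform of class I} if $\Var[N_r] = O(r^{d-1})$.

Our purpose is to give a simple proof of the following result, which is Theorem 1 of \cite{DFHL}.

\begin{theorem}[Dereudre, Flimmel, Huesmann, Lebl\'e]
\label{theo:main}
\
\begin{enumerate}
\item Let $d \geq 1$. If $\E[|p_0|^d] < \infty$, then $\Var[N_r] < \infty$ for every $r > 0$.
\item Let $d \in \{1,2\}$. If $\E[|p_0|^d] < \infty$, then $\PSL$ is hyperuniform.
\item Let $d \geq 1$, and let $X$ be a positive random variable with $\E[X^d] = \infty$. There are perturbations of $\Z^d$ with $|p_0| \leq X$ almost surely and $\Var[N_r] = \infty$ for every $r > 0$.
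\item Let $d \geq 3$ and $\epsilon > 0$. There are perturbations of $\Z^d$ with $|p_0| \leq \epsilon$ almost surely and $\Var[N_r]/|\BR| \to \infty$ as $r \to \infty$.
\end{enumerate}
\end{theorem}

The planar case of the second item and the fourth item come from the two halves of the next statement.

\begin{theorem}[Worst-case growth of the number variance]
\label{theo:growth}
Let $d \geq 2$.
\begin{enumerate}
\item If $\E[|p_0|^d] < \infty$, then $\Var[N_r] = o(r^{2d-2})$ as $r \to \infty$.
\item For all $\epsilon, \delta > 0$, there are perturbations of $\Z^d$ bounded by $\epsilon$, and $c > 0$, such that $\Var[N_r] \geq c\, r^{2d-2-\delta}$ for all $r \geq 4$.
\end{enumerate}
\end{theorem}

The number variance should thus be compared with the \emph{square of the surface area} of the ball. This has the order of the volume when $d = 2$, and is larger when $d \geq 3$.

The upper bound is proved as follows. We spread each lattice point over its cell, so that $\PSL$ becomes the image of Lebesgue measure under a stationary displacement field. A bound on the mass crossing the sphere (Lemma~\ref{lem:crossing}) allows us to round this field to finitely many values. For a field with finitely many values, the fluctuation of the mass in $\BR$ is \emph{exactly} a finite sum of linear statistics of bounded stationary fields. Each of these is $o(r^{d-1})$ in $L^2$ (Lemma~\ref{lem:flux}).

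\subsection{Connection with the literature}
\subsubsection*{Positive results}
Independent perturbations were treated by G\'acs and Sz\'asz \cite{GS}, and perturbations satisfying mixing conditions in \cite{Fli,KLLY}. For arbitrary dependence, the planar result was predicted in physics, see \cite{Gab}. Its proof in \cite{DFHL} starts from the second factorial moment measure of $\PSL$. It truncates a lattice sum, expands the characteristic function of $p_x - p_0$, and applies Bochner's theorem and Poisson summation. It then uses the hyperuniformity of the unperturbed lattice, and the spectral criterion of Bj\"orklund and Hartnick \cite{BH} to return to balls. Local square integrability and the case $d = 1$ have separate proofs.

The closest later work is by Lotz and Klatt \cite{LK}. They recover the positive results from a much more general theorem on transports of random measures, based on a Taylor expansion in $L^2$ of smooth linear statistics. Their conclusions concern the spectral measure near the origin. They include, for points placed in the cells of a fair tiling, a spectral counterpart of the bound $o(r^{2d-2})$.

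What is new here is the proof. It uses no Taylor expansion, no smooth test function, no structure factor, and no information on lattice points in balls. Three ingredients have precedents. Replacing the lattice by Lebesgue measure is a familiar step, see \cite{DFHL,HL,LK}. The ordering of pairs in Lemma~\ref{lem:crossing} adapts the proof of local square integrability in \cite[Sec.~2.4]{DFHL}; there points are ordered by their distance to the origin, and here by their distance to the sphere. Lemma~\ref{lem:flux} follows the usual spectral proof of the mean ergodic theorem, and a similar dominated convergence argument is applied in \cite[Sec.~3.1]{DFHL} to the spectral measure of the perturbations.

\subsubsection*{Counterexamples}
The idea of mixing periodic examples over a heavy-tailed scale is taken from \cite[Sec.~4]{DFHL}. Our example for the third item is a stripped-down version of their collapsing cubes. For the fourth item they push points radially and invoke Landau's lattice point estimate. We translate slabs instead, which leads to an exact volume computation. Like theirs, our examples are not ergodic; ergodic examples for $d \geq 3$ are given in \cite[App.~D]{LK}.

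\subsection{Plan of the paper}
Section~\ref{sec:prelim} introduces the displacement field. Section~\ref{sec:positive} proves the first two items of Theorem~\ref{theo:main} and the upper bound of Theorem~\ref{theo:growth}. Section~\ref{sec:constructions} contains the two examples.

\section{Preliminaries}
\label{sec:prelim}
\subsection{Notation and standard facts}
We write $A \preceq B$ if $A \leq CB$ for a constant $C$ depending only on $d$, and we set $\widehat{f}(k) := \int e^{-ik \cdot y} f(y) \dd y$. Beyond integration theory, we use only the Riemann--Lebesgue lemma and Bochner's theorem \cite[Sec.~1.4.3]{Rud}. The latter says that a continuous positive-definite function $K$ on $\R^d$ can be written as $K(z) = \int e^{-ik \cdot z} \dd\rho(k)$ for some \emph{finite} non-negative measure $\rho$.

We need two volume bounds, valid for $r > 0$, $t \geq 0$ and $u, v \in \R^d$:
\begin{align}
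\label{eq:shell}
\big|\{z : \dist(z, \partial \BR) \leq t\}\big| &\preceq r^{d-1} t + t^d, \\
\label{eq:symdiff}
\big|(\BR - u) \,\triangle\, (\BR - v)\big| &\preceq r^{d-1} \min(|u-v|, r).
\end{align}
The first set is the shell $\{r - t \leq |z| \leq r+t\}$, whose volume is $\preceq t(r+t)^{d-1}$. The second set has volume at most $2|\BR|$. It also lies in a cylinder of radius $r$ parallel to $u - v$, and meets each line of that direction in length at most $2|u-v|$.

\subsection{Perturbed lattices as images of Lebesgue measure}
The cells $x + U + \DD$, $x \in \La$, have volume $1$ and partition $\R^d$. We send the whole cell of $x$ to the corresponding point of $\PSL$, by means of the jointly measurable random field
\begin{equation*}
q(y) := x + U + p_x - y \qquad \text{for } y \in x + U + \DD.
\end{equation*}
By construction,
\begin{equation}
\label{eq:count}
N_r = \int_{\R^d} \I_{\BR}\big(y + q(y)\big) \dd y.
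\end{equation}
Throughout, we write $Q := q(0)$.

\begin{lemma}
\label{lem:field}
The law of $q$ is invariant under all translations of $\R^d$. If $\E[|p_0|^d] < \infty$, then $\E[|Q|^d] < \infty$.
\end{lemma}
\begin{proof}
Fix $t \in \R^d$. Write $U - t = x_\star + U'$ with $x_\star \in \La$ and $U' \in \DD$, and set $p'_x := p_{x - x_\star}$. The vector $U'$ is uniform in $\DD$. Given $U$, which determines $x_\star$ and $U'$, the family $p'$ has the law of $p$. So $(U', p')$ has the law of $(U,p)$. If $y + t \in x + U + \DD$, then $y \in x' + U' + \DD$ with $x' := x + x_\star$, and $q(y+t) = x' + U' + p'_{x'} - y$. Hence $q(\cdot + t)$ is the field built from $(U',p')$, and it has the law of $q$.

The index $x_0$ of the cell containing the origin is a function of $U$, so $p_{x_0}$ has the law of $p_0$. The second claim follows from $|Q| \leq |p_{x_0}| + \mathrm{diam}(\DD)$.
\end{proof}

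In particular, by Tonelli's theorem, every Borel function $F \geq 0$ satisfies
\begin{equation}
\label{eq:tonelli}
\E \int_{\R^d} F(y, q(y)) \dd y = \E \int_{\R^d} F(y, Q) \dd y.
\end{equation}
Applied to \eqref{eq:count}, this gives $\E[N_r] = |\BR|$, with no moment assumption.

\section{Positive results}
\label{sec:positive}
In this section we assume $\E[|p_0|^d] < \infty$, so that $\E[|Q|^d] < \infty$.

\subsection{The mass crossing the sphere}
For a Borel map $\psi : \R^d \to \R^d$, let
\begin{equation*}
N_r^\psi := \int_{\R^d} \I_{\BR}\big(y + \psi(q(y))\big) \dd y
\end{equation*}
be the mass sent into $\BR$ when each displacement $v$ is replaced by $\psi(v)$. It has mean $|\BR|$ by \eqref{eq:tonelli}, so it is almost surely finite.

\begin{lemma}
\label{lem:crossing}
If $|\psi(v)| \leq |v|$ for all $v$, then for every $r > 0$,
\begin{equation}
\label{eq:crossing}
\E\big[(N_r - N_r^\psi)^2\big] \preceq r^{d-1}\, \E\Big[ \min\big(|Q - \psi(Q)|, r\big) \big(r^{d-1}|Q| + |Q|^d\big) \Big].
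\end{equation}
\end{lemma}
\begin{proof}
Let $A$ be the set of those $y$ for which exactly one of $y + q(y)$ and $y + \psi(q(y))$ lies in $\BR$. Then $|N_r - N_r^\psi| \leq |A|$. Put $h(y) := \dist(y, \partial \BR)$. For $y \in A$, the segment joining these two points meets $\partial \BR$ and stays within distance $|q(y)|$ of $y$, so $h(y) \leq |q(y)|$. Ordering the pairs $(y,z) \in A \times A$ by the value of $h$ and using \eqref{eq:shell}, we get
\begin{equation*}
|A|^2 \leq 2 \int_A \big|\{z : h(z) \leq h(y)\}\big| \dd y \preceq \int_{\R^d} \I_A(y) \big(r^{d-1}|q(y)| + |q(y)|^d\big) \dd y.
\end{equation*}
The last integrand is a function of $y$ and $q(y)$ only. By \eqref{eq:tonelli}, the expectation of the integral equals
\begin{equation*}
\E\Big[ \big|(\BR - Q) \,\triangle\, (\BR - \psi(Q))\big| \, \big(r^{d-1}|Q| + |Q|^d\big) \Big],
\end{equation*}
and \eqref{eq:symdiff} finishes the proof.
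\end{proof}

\subsubsection*{Finite variance, and the case of dimension 1}
Take $\psi = 0$. Then $N_r^\psi = |\BR| = \E[N_r]$, so the left-hand side of \eqref{eq:crossing} is $\Var[N_r]$. Bounding the minimum by $r$ gives
\begin{equation*}
\Var[N_r] \preceq r^{2d-1}\, \E[|Q|] + r^d\, \E[|Q|^d] < \infty,
\end{equation*}
which is the first item of Theorem~\ref{theo:main}. When $d = 1$, \eqref{eq:crossing} reads
\begin{equation}
\label{eq:dim1}
\frac{\Var[N_r]}{r} \preceq \E\big[ |Q| \min(|Q|/r, 1) \big].
\end{equation}
The right-hand side tends to $0$ by dominated convergence. This is the second item of Theorem~\ref{theo:main} for $d = 1$.

\subsection{A single displacement vector}
\begin{lemma}
\label{lem:flux}
Let $d \geq 2$ and $v \in \R^d$. Let $\eta$ be a bounded, jointly measurable, stationary real random field on $\R^d$, and set $g_r(y) := r^{1-d} \big(\I_{\BR}(y+v) - \I_{\BR}(y)\big)$. Then $\int g_r(y) \eta(y) \dd y \to 0$ in $L^2(\P)$ as $r \to \infty$.
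\end{lemma}
\begin{proof}
The function $K(z) := \E[\eta(0)\eta(z)]$ is positive-definite. It is also continuous, by the Cauchy--Schwarz inequality, because
\begin{equation*}
\E\big[(\eta(z) - \eta(0))^2\big] = \E \int_{[0,1]^d} (\eta(y+z) - \eta(y))^2 \dd y \longrightarrow 0 \quad \text{as } z \to 0.
\end{equation*}
Here we used stationarity, the continuity of translations in $L^2_{\mathrm{loc}}(\R^d)$, and bounded convergence. Bochner's theorem thus provides a finite measure $\rho$ such that
\begin{equation}
\label{eq:bochner}
\E\Big[\Big(\int g_r(y) \eta(y) \dd y \Big)^2\Big] = \iint g_r(y) g_r(z) K(y-z) \dd y \dd z = \int |\widehat{g_r}(k)|^2 \dd\rho(k).
\end{equation}
We have $\widehat{g_r}(0) = \int g_r = 0$. For $k \neq 0$, we slice the ball orthogonally to $k$. The slice of the unit ball at height $t \in [-1,1]$ has area $a(t) = a(0)(1-t^2)^{(d-1)/2}$. Since $d \geq 2$, the function $a$ is absolutely continuous and vanishes at $\pm 1$. An integration by parts gives
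\begin{equation*}
\widehat{g_r}(k) = (e^{ik \cdot v} - 1)\, r \int_{-1}^1 a(t) e^{-ir|k|t} \dd t = \frac{e^{ik \cdot v} - 1}{i|k|} \int_{-1}^1 a'(t) e^{-ir|k|t} \dd t.
\end{equation*}
This is bounded in modulus by $|v| \int |a'|$, and it tends to $0$ as $r \to \infty$ by the Riemann--Lebesgue lemma. Hence \eqref{eq:bochner} tends to $0$ by dominated convergence.
\end{proof}

\subsection{Conclusion}
We now prove the first item of Theorem~\ref{theo:growth}. For $d = 2$, it is the remaining case of the second item of Theorem~\ref{theo:main}.

\begin{proposition}
\label{prop:upper}
If $d \geq 2$, then $\Var[N_r] = o(r^{2d-2})$ as $r \to \infty$.
\end{proposition}
\begin{proof}
Fix an integer $m \geq 1$. If $|v| \leq m$, let $\psi_m(v)$ be obtained by rounding each coordinate of $v$ towards zero to a multiple of $1/m$. Otherwise let $\psi_m(v) := 0$. The map $\psi_m$ has a finite range $V_m$ and satisfies $|\psi_m(v)| \leq |v|$. Moreover $\psi_m(v) \to v$ as $m \to \infty$.

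For $v \in V_m$, the field $\eta_v(y) := \I\{\psi_m(q(y)) = v\}$ is bounded and stationary. Since $\sum_{v \in V_m} \eta_v = 1$,
\begin{equation*}
N_r^{\psi_m} - |\BR| = \sum_{v \in V_m} \int_{\R^d} \big(\I_{\BR}(y+v) - \I_{\BR}(y)\big)\, \eta_v(y) \dd y.
\end{equation*}
Applying Lemma~\ref{lem:flux} to each term of this finite sum, we find that
\begin{equation}
\label{eq:rounded}
r^{2-2d}\, \E\big[(N_r^{\psi_m} - |\BR|)^2\big] \longrightarrow 0 \quad \text{as } r \to \infty.
\end{equation}
On the other hand, with $\Delta_m := |Q - \psi_m(Q)|$, Lemma~\ref{lem:crossing} gives for $r \geq 1$
\begin{equation}
\label{eq:error}
r^{2-2d}\, \E\big[(N_r - N_r^{\psi_m})^2\big] \preceq \E\big[\Delta_m |Q|\big] + \E\big[\min(\Delta_m/r, 1)\, |Q|^d\big].
\end{equation}
The last term tends to $0$ as $r \to \infty$, by dominated convergence. Combining \eqref{eq:rounded} and \eqref{eq:error},
\begin{equation*}
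\limsup_{r \to \infty}\, r^{2-2d}\, \Var[N_r] \preceq \E\big[\Delta_m |Q|\big].
\end{equation*}
Finally, $\Delta_m |Q| \leq 2|Q|^2$, which is integrable because $d \geq 2$, and $\Delta_m \to 0$ pointwise. So the right-hand side tends to $0$ as $m \to \infty$.
\end{proof}

\section{Constructions}
\label{sec:constructions}
From now on $\La = \Z^d$ and $\DD = [0,1)^d$. The vector $U$ is independent of all the other random variables below.

\subsection{Infinite number variance}
The following is the third item of Theorem~\ref{theo:main}.

\begin{proposition}
If $X > 0$ and $\E[X^d] = \infty$, there are perturbations with $|p_0| \leq X$ such that $\Var[N_r] = \infty$ for every $r > 0$.
\end{proposition}
\begin{proof}
Set $n := 1 + \lfloor X/\sqrt{d} \rfloor$, so that $\E[n^d] = \infty$. Given $X$, let $\tau$ be uniform in $\{0, \dots, n-1\}^d$. Let $p_x$ be the unique vector in $\{-(n-1), \dots, 0\}^d$ such that $x + p_x \in \tau + n\Z^d$. Then $|p_x| \leq \sqrt{d}\,(n-1) \leq X$.

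Given $X$, the vector $p_x$ depends only on $x - \tau$ modulo $n$, so the conditional law of $(p_x)_{x}$ is $\Z^d$-invariant. The unconditional law is then invariant too, and Section~\ref{sec:prelim} gives $\E[N_r \mid X] = |\BR|$. Every point of $\PSL$ has multiplicity $n^d$, so $N_r$ is a multiple of $n^d$ and $N_r^2 \geq n^d N_r$. Therefore
\begin{equation*}
\E[N_r^2] \geq \E[n^d N_r] = |\BR|\, \E[n^d] = \infty. \qedhere
\end{equation*}
\end{proof}

\subsection{Small perturbations with large number variance}
The next statement gives the second item of Theorem~\ref{theo:growth}. With $\delta = \frac12$ and $d \geq 3$, it yields $\Var[N_r]/|\BR| \geq c'\, r^{d - 5/2} \to \infty$ for some $c' > 0$, which is the fourth item of Theorem~\ref{theo:main}.

\begin{proposition}
\label{prop:slabs}
Let $d \geq 2$, $\epsilon \in (0,1]$ and $\delta > 0$. There are perturbations bounded by $\epsilon$, and $c > 0$, such that $\Var[N_r] \geq c\, r^{2d-2-\delta}$ for all $r \geq 4$.
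\end{proposition}
\begin{proof}
Let $n \geq 1$ be a random integer with $\P[n = m]$ proportional to $m^{-1-\delta}$. Given $n$, let $J$ be uniform in $\{0, \dots, 2n-1\}$. For $j \in \Z$, set $s_j := 1$ if $\lfloor (j-J)/n \rfloor$ is even, and $s_j := 0$ otherwise. With $e_1$ the first basis vector and $x_1$ the first coordinate of $x$, define
\begin{equation*}
p_x := \epsilon\, s_{x_1} e_1.
\end{equation*}
In words, we cut the lattice into slabs of thickness $n$ and translate every second slab by $\epsilon$. The family $(p_x)_x$ is $\Z^d$-invariant, because $s_j$ depends only on $n$ and on $j - J$ modulo $2n$.

Averaging over $U$ replaces each point by a unit cube, and the cubes with $x_1 = j$ fill a layer $S_j$:
\begin{equation*}
\E[N_r \mid n, J] = \sum_{x \in \Z^d} \big|\BR \cap (x + p_x + \DD)\big| = \sum_{j \in \Z} |\BR \cap S_j|, \qquad S_j := \{y : j + \epsilon s_j \leq y_1 < j + 1 + \epsilon s_j\}.
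\end{equation*}
Fix $r \geq 4$ and consider the event $G := \{2r \leq n \leq 4r, \ J \leq r/2\}$. Given any $n \in [2r, 4r]$, the probability that $J \leq r/2$ is at least $\frac{r/2}{8r} = \frac{1}{16}$. Hence $\P[G] \geq c_1 r^{-\delta}$, with $c_1 > 0$ depending only on $\delta$.

We have $s_j = 0$ for $J - n \leq j < J$, and $s_j = 1$ for $J \leq j < J+n$. These $2n$ layers partition the set
\begin{equation*}
\{J - n \leq y_1 < J\} \cup \{J + \epsilon \leq y_1 < J + n + \epsilon\}.
\end{equation*}
On $G$ we have $J - n + 1 < -r$ and $J + n > r$. So all other layers miss $\BR$, and the only part of $\BR$ left uncovered is the gap between the two slabs. Thus, on $G$,
\begin{equation*}
|\BR| - \E[N_r \mid n, J] = \big|\BR \cap \{J \leq y_1 < J + \epsilon\}\big| \geq c_2\, \epsilon\, r^{d-1}.
\end{equation*}
Here $c_2 > 0$ depends only on $d$, since $0 \leq J < J + \epsilon \leq 3r/4$. By Jensen's inequality,
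\begin{equation*}
\Var[N_r] \geq \E\Big[\big(\E[N_r \mid n, J] - |\BR|\big)^2\Big] \geq c_1 c_2^2\, \epsilon^2\, r^{2d-2-\delta}. \qedhere
\end{equation*}
\end{proof}

This completes the proofs of Theorems~\ref{theo:main} and~\ref{theo:growth}.

\begin{remark}[Class I]
Two assertions of \cite[Thm.~2]{DFHL} follow at no extra cost. If $d = 1$ and $\E[|p_0|^2] < \infty$, then \eqref{eq:dim1} gives $\Var[N_r] \preceq \E[|Q|^2] < \infty$ uniformly in $r$, so $\PSL$ is hyperuniform of class I. If $d = 2$, Proposition~\ref{prop:slabs} with $\delta < 1$ gives arbitrarily small perturbations for which it is not.
\end{remark}

\end{document}
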